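\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\osc}{osc}

\keywords{Degenerate ellipticity; $p,q$-growth; optimal gap; local boundedness; Lipschitz continuity.}
\subjclass[2020]{49N60, 35J50, 35J70}

\begin{document}
\title[The sharp range for degenerate elliptic integrals]{The sharp range of Lipschitz regularity for\\ degenerate elliptic integrals with $p,q$-growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study energy integrals with $p,q$-growth whose ellipticity constant $a(x)$ may vanish, with $1/a\in L^s$, and whose dependence on $x$ is of class $W^{1,r}$. For $r,s>n$, not both infinite, we find the necessary and sufficient condition on $n,p,q,r,s$ for all local minimizers to be locally Lipschitz continuous. We treat vector-valued maps with radial integrands and scalar functions with general integrands. Higher differentiability holds in the same range.
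\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be bounded and open, and let $N\ge1$. We ask for which growth exponents the local minimizers $u:\Omega\to\R^N$ of
\begin{equation}\label{F}
F(u)=\int_\Omega f(x,Du)\,dx
\end{equation}
have locally bounded gradient, when the ellipticity of $f$ may degenerate in the $x$-variable.

Throughout, $f$ is a Carath\'eodory function of class $C^2$ in $\xi\in\R^{N\times n}$, with $f(x,\xi)\ge f(x,0)=0$, and $f_\xi$ is weakly differentiable in $x$. Writing $\jb{\xi}=(1+|\xi|^2)^{1/2}$, we require
\begin{equation}\label{H}
\left\{
\begin{array}{l}
a(x)\jb{\xi}^{p-2}|\lambda|^2\le f_{\xi\xi}(x,\xi)\lambda\cdot\lambda\le L\jb{\xi}^{q-2}|\lambda|^2,\qquad 2\le p\le q,\\[3pt]
|f_{\xi x}(x,\xi)|\le k(x)\jb{\xi}^{q-1}
\end{array}
\right.
\end{equation}
for a.e.\ $x$ and all $\xi,\lambda$, where $a,k\ge0$ and
\begin{equation}\label{rs}
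\frac1a\in L^s_\loc(\Omega),\qquad k\in L^r_\loc(\Omega),\qquad n<r,s\le\infty .
\end{equation}
We work in either of two classes, and we attach a number $\alpha$ to each:
\begin{itemize}
\item[(R)] $N\ge1$ and $f(x,\xi)=g(x,|\xi|)$; here $\alpha:=1-\frac{n-1}{r}$;
\item[(S)] $N=1$, with no structure condition; here $\alpha:=0$.
\end{itemize}

Cupini, Marcellini, Mascolo and Passarelli di Napoli \cite{CMMP} proved local Lipschitz continuity and higher differentiability in the class (R) when
\begin{equation}\label{old}
\frac qp<\frac{s}{s+1}\Big(1+\frac1n-\frac1r\Big).
\end{equation}
We show that the exact range is described by the two inequalities
\begin{gather}
q-p\le\Big(1-\frac nr-\frac ns\Big)\max\Big\{1,\frac{p-1}{n-1+\frac ns}\Big\},\label{G1}\\
\frac1p\Big(1+\frac1s\Big)\le\frac1{n-1}+\frac1q\Big(1+\frac{\alpha}{n-1}\Big).\label{G2}
\end{gather}

\begin{theorem}\label{t:main}
Let $f$ satisfy \eqref{H}, \eqref{rs} and one of {\rm(R)}, {\rm(S)}, with $r,s$ not both infinite. Let $u$ be a local minimizer of $F$.
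\begin{itemize}
\item[(i)] If \eqref{G2} holds, then $u$ is locally bounded.
\item[(ii)] If \eqref{G1} holds and $u$ is locally bounded, then
\[
u\in W^{1,\infty}_\loc(\Omega)\cap W^{2,\frac{2s}{s+1}}_\loc(\Omega),\qquad a\jb{Du}^{p-2}|D^2u|^2\in L^1_\loc(\Omega).
\]
\item[(iii)] If \eqref{G1} and \eqref{G2} are both strict, then for every ball $B_R\Subset\Omega$
\begin{multline}\label{est}
\|Du\|_{L^\infty(B_{R/2})}+\int_{B_{R/2}}a\jb{Du}^{p-2}|D^2u|^2\,dx\\
\le C\Big(1+\|a^{-1}\|_{L^s(B_R)}+\|k\|_{L^r(B_R)}+\int_{B_R}f(x,Du)\,dx\Big)^{\vartheta},
\end{multline}
where $\vartheta$ depends on $n,N,p,q,r,s,L$, and $C$ depends on these and on $R$.
\end{itemize}
\end{theorem}

Neither condition can be relaxed, for any choice of the parameters.

\begin{theorem}\label{t:sharp}
Let $n\ge2$, $2\le p\le q$, $n<r,s\le\infty$, and fix one of the classes {\rm(R)}, {\rm(S)}.
\begin{itemize}
\item[(i)] If \eqref{G2} fails, some integrand of this class satisfying \eqref{H}, \eqref{rs} has a local minimizer that is not locally bounded.
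\item[(ii)] If \eqref{G1} fails, some integrand of this class satisfying \eqref{H}, \eqref{rs} has a bounded local minimizer that is not locally Lipschitz continuous.
\end{itemize}
\end{theorem}

Hence, for $(r,s)\ne(\infty,\infty)$, \emph{all local minimizers of all the functionals in the class are locally Lipschitz continuous if and only if \eqref{G1} and \eqref{G2} hold}. In the nondegenerate case $r=s=\infty$ the proof of Theorem \ref{t:main}(i) is unchanged, and (ii), (iii) follow by choosing a large finite $r$, provided \eqref{G1} is strict. Equality in \eqref{G1} with $r=s=\infty$ is the only case that we do not decide.

To compare with \cite{CMMP}, set
\begin{equation}\label{db}
\delta=1-\frac nr-\frac ns,\qquad \beta=\max\Big\{0,\frac{p-n-\frac ns}{p-1}\Big\}.
\end{equation}
Then \eqref{G1} reads $(1-\beta)(q-p)\le\delta$, while \eqref{old} reads $q-p<\delta p/(n+\frac ns)$. Condition \eqref{old} implies both \eqref{G1} and \eqref{G2} with strict inequality, and it gives the correct threshold only at $p=n+\frac ns$. For instance, if $n=6$, $p=2$ and $r=s=24$, then \eqref{old} asks for $q<2.16$, whereas the exact range in the class (R) is $q\le2.5$. In this class \eqref{G2} follows from \eqref{G1} when $n\le p(p+2)$, so it matters only in high dimension.

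Regularity under $p,q$-growth goes back to Marcellini \cite{M89,M91}, and the use of summability conditions on $1/a$ to Trudinger \cite{T}. Much is known when $a$ is bounded away from zero. In that case \eqref{old} is the condition of Eleuteri, Marcellini and Mascolo \cite{EMM}; see \cite{DM1} for more general growth and \cite{DM3} for H\"older coefficients. The limit case $\frac qp=1+\frac1n-\frac1r$ was reached in \cite{EMMP} under an extra logarithmic summability of $k$. For bounded minimizers, Eleuteri and Passarelli di Napoli \cite{EP} obtained the range $q<p+1-\frac1r\max\{n,p+2\}$. For $n<r<\infty$ and integrands as above, Theorem \ref{t:main} improves these three bounds as well.

For double phase integrals with a $C^{0,\tau}$ coefficient, the threshold $q=p+\tau\max\{1,\frac{p-1}{n-1}\}$ appears in the examples of Balci, Diening and Surnachev \cite{BDS}, which develop those of \cite{Z,ELM}. H\"ast\"o and Ok \cite{HO} recently proved that smooth functions are dense up to this threshold when $p>n$. They also obtained the H\"older exponent $\frac{p-n}{p-1}$ for scalar solutions and, below the threshold, gradient regularity for double phase minimizers. Our exponent $\beta$ is the weighted counterpart of theirs. The principle that boundedness or H\"older continuity of $u$ allows a larger gap comes from \cite{CKP,CM,BCM,DM2}. As for \eqref{G2}, in the class (S) with $s=\infty$ it is the optimal boundedness condition of Hirsch and Sch\"affner \cite{HS}. Boundedness with degenerate weights was studied in \cite{CMM,BS1,BS2}.

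We now describe the proofs. For local boundedness we use the idea of Bella and Sch\"affner \cite{BS1}, in the form given in \cite{HS}, of concentrating the gradient of the cut-off function on well chosen spheres. In the class (R) the integrand is H\"older continuous with exponent $\alpha$ on almost every sphere, and Lemma \ref{l:sphere} converts this into the gain visible in \eqref{G2}. No doubling condition on $f$ is needed.

For the gradient bound we apply De Giorgi's method to $|Du|$, as is done for instance in \cite{BM}. The key point is a level set inequality, Lemma \ref{l:inter}, which replaces the Gagliardo--Nirenberg inequality used in \cite{CKP,EP}. We iterate it along a two-sided sequence of levels, first with a sublinear and then with a superlinear exponent. No power of $\|Du\|_{L^\infty}$ is lost in this process, which is why equality is allowed in \eqref{G1}. The critical case $\frac1r+\frac1s=\frac1n$ needs a separate argument, based on the field $f_\xi(x,Du)$.

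By a \emph{local minimizer} we mean a map $u\in W^{1,1}_\loc(\Omega;\R^N)$ with $f(x,Du)\in L^1_\loc(\Omega)$ such that
\[
\int_{\operatorname{supp}\varphi}f(x,Du)\,dx\le\int_{\operatorname{supp}\varphi}f(x,Du+D\varphi)\,dx
\]
for all $\varphi\in W^{1,1}(\Omega;\R^N)$ with compact support. This is the property used in the final comparison argument of \cite{CMMP}. We make no assumption on the Lavrentiev phenomenon: the approximation in energy that we need is proved below.

Section \ref{s:prel} collects the basic inequalities. Section \ref{s:zero} deals with boundedness and H\"older continuity, and Section \ref{s:apriori} with the a-priori gradient bound. The approximating problems are built in Section \ref{s:aux}. The last two sections contain the proofs of the two theorems.

\section{Preliminary results}\label{s:prel}

We call $n,N,p,q,r,s,L$ the data. The letters $c,\vartheta$ stand for positive constants that depend on the data, unless otherwise indicated, and may change from line to line. We write $B_R$ for a ball of radius $R$, $Q_R$ for a cube of side $R$, and $(w)_A$ for the mean of $w$ over $A$. Bars denote both volume and surface measure. We put $p_s=\frac{ps}{s+1}>1$, with $\frac s{s+1}=1$ if $s=\infty$, and
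\[
\K(A)=1+\|a^{-1}\|_{L^s(A)}+\|k\|_{L^r(A)},\qquad
\omega(A)=\|a^{-1}\|_{L^s(A)}\|k\|_{L^r(A)} .
\]
If $r,s$ are not both infinite, then $\omega(A)\to0$ uniformly as $|A|\to0$, for $A$ in a fixed compact subset of $\Omega$.

Since $f(x,0)=0$ and $f_\xi(x,0)=0$, integration of \eqref{H} gives
\begin{equation}\label{growth}
\frac{a|\xi|^p}{c}\le f\le L|\xi|\jb{\xi}^{q-1},\qquad |f_\xi|\le L\jb{\xi}^{q-1},\qquad |f_x|\le k\jb{\xi}^q .
\end{equation}
Also $0<a\le L$ a.e. By H\"older's inequality, for volume or surface measure,
\begin{equation}\label{coer}
\|Du\|_{L^{p_s}(A)}^p\le c\,\|a^{-1}\|_{L^s(A)}\int_Af(x,Du).
\end{equation}
By Morrey's inequality, after changing $f$ on a null set of points $x$, the functions $f$ and $f_\xi$ are continuous, and on every ball or cube $A\Subset\Omega$
\begin{equation}\label{morrey}
|f_\xi(x,\xi)-f_\xi(y,\xi)|\le c\,\|k\|_{L^r(A)}|x-y|^{1-\frac nr}\jb{\xi}^{q-1},\qquad x,y\in A .
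\end{equation}
In both classes we set $g(x,t)=\max_{|\xi|\le t}f(x,\xi)$; this agrees with the notation in (R).

The first lemma is a Caccioppoli inequality that uses only minimality and convexity.

\begin{lemma}\label{l:cacc0}
Let $u$ be a local minimizer. Let $h\in C^1([0,\infty))$ satisfy $h(0)=0$ and $0\le h'\le1$. Let $\theta$ be a Borel function with $0\le\theta(t)\le\min\{h'(t),h(t)/t\}$, positive wherever $h$ is positive; at $t=0$ we read $h(t)/t$ as $h'(0)$. Then, for every Lipschitz function $\zeta:\Omega\to[0,1]$ with compact support,
\[
\int_\Omega\zeta^{q+1}\theta f(x,Du)\,dx\le\int_{\{\zeta\theta>0\}}\zeta^{q+1}\theta\, g\Big(x,\frac{(q+1)h|D\zeta|}{\theta\zeta}\Big)\,dx,
\]
where $h$ and $\theta$ are evaluated at $|u(x)|$.
\end{lemma}

\begin{proof}
In both classes, $f(x,T\xi)\le f(x,\xi)$ for every symmetric $N\times N$ matrix $T$ with $0\le T\le I$. The map $S(y)=h(|y|)y/|y|$ is of class $C^1$, and $DS(y)$ is symmetric with $\theta(|y|)I\le DS(y)\le I$. Let $v=u-\zeta^{q+1}S(u)$ and $\tau=\zeta^{q+1}\theta$. Then
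\[
Dv=(1-\tau)TDu-(q+1)\zeta^qS(u)\otimes D\zeta
\]
with $T=T(x)$ as above. Where $\tau=0$ the last term vanishes, so $f(x,Dv)\le f(x,Du)$. Elsewhere convexity gives
\[
f(x,Dv)\le(1-\tau)f(x,Du)+\tau g\Big(x,\frac{(q+1)h|D\zeta|}{\theta\zeta}\Big).
\]
The claim follows by comparing $u$ with $v$.
\end{proof}

The next lemma says that a map with small averages can be large only where it oscillates.

\begin{lemma}\label{l:inter}
Let $1\le\nu\le\gamma<\infty$ with $\frac1\gamma\ge\frac1\nu-\frac1n$, and let $Q$ be a cube of side at least $\ell>0$. Let $U\in W^{1,\nu}(Q;\R^{N\times n})$ satisfy $|U|\le1$, and $|(U)_{Q'}|\le\frac14$ for all cubes $Q'\subset Q$ of side at least $\ell$. Then, for $\frac12\le t<t'\le1$,
\[
|\{|U|>t'\}|^{\frac1\gamma}\le\frac{c(n,N,\nu,\gamma)}{t'-t}\,\ell^{1+\frac n\gamma-\frac n\nu}\,\|DU\|_{L^\nu(\{|U|>t\})}.
\]
\end{lemma}

\begin{proof}
Let $w=\min\{1,(|U|-t)_+/(t'-t)\}$ and $W=wU$. Their gradients vanish a.e.\ on $\{|U|\le t\}$ and are bounded by $2|DU|/(t'-t)$. Divide $Q$ into congruent cubes $Q'$ with side in $[\ell,2\ell]$. At a point of $Q'$ where $|U|>t'$ we have $w=1$ and $W=U$. Moreover $|(U)_{Q'}-(W)_{Q'}|\le1-(w)_{Q'}$. At such a point, therefore,
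\[
\tfrac14\le|U-(U)_{Q'}|\le|W-(W)_{Q'}|+|w-(w)_{Q'}| .
\]
The Sobolev--Poincar\'e inequality now gives the claim on each $Q'$. We raise it to the power $\gamma$ and sum over $Q'$, using $\gamma\ge\nu$.
\end{proof}

We shall also use two standard iteration lemmas, see \cite[Lemmas 6.1 and 7.1]{G}.

\begin{lemma}\label{l:iter}
{\rm(a)} Let $\psi\ge0$ be bounded on $[R/2,R]$. If $\psi(\rho)\le\frac34\psi(\rho')+A(\rho'-\rho)^{-\vartheta}$ whenever $\rho<\rho'$, then $\psi(R/2)\le c(\vartheta)AR^{-\vartheta}$.

{\rm(b)} Let $A,\eps>0$, $b>1$ and $y_i\ge0$. If $y_{i+1}\le Ab^iy_i^{1+\eps}$ for all $i\ge0$ and $Ay_0^\eps\le b^{-1/\eps}$, then $y_i\le b^{-i/\eps}y_0$.
\end{lemma}

\section{Local boundedness and H\"older continuity}\label{s:zero}

In this section $u$ is a local minimizer, $B_R\Subset\Omega$ is fixed, and $c$ may also depend on $R$. The first result needs no gap condition. For $s=\infty$ the exponent is the one found in \cite{HO}.

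\begin{proposition}\label{p:holder}
If $u$ is bounded in $B_R$, then, with $\beta$ as in \eqref{db},
\begin{equation}\label{hold}
|u(x)-u(y)|\le H|x-y|^\beta
\end{equation}
for a.e.\ $x,y\in B_{R/2}$, where $H=c\,(\K(B_R)+\osc_{B_R}u)^\vartheta\ge1$.
\end{proposition}

\begin{proof}
We may assume $\beta>0$. Then $p_s>n$, so $u$ is continuous. Let $B_\rho(x_0)\subset B_{3R/4}$ and normalize $u(x_0)=0$. Put $K=1+\osc_{B_R}u$ and $\ell=\osc_{B_\rho(x_0)}u$, and suppose $\ell>0$. We apply Lemma \ref{l:cacc0} with a cut-off function $\zeta$ between $B_{3R/4}$ and $B_R$, and with
\[
h(t)=\frac\ell2\Big(\frac t{\ell+t}+\frac tK\Big),\qquad
\theta(t)=\begin{cases}1/8&\text{if }t\le\ell,\\ \ell/(2K)&\text{if }t>\ell .\end{cases}
\]
This is allowed because $h$ is concave and $\theta\le h'\le1$. On $[0,K]$ we have $h\le\ell$ and $h/\theta\le8K$. Since $g(x,t)\le Lt\jb{t}^{q-1}$, the integrand on the right hand side is at most $c\ell K^{q-1}$. Hence
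\[
\int_{B_\rho(x_0)}f(x,Du)\,dx\le cK^{q-1}\ell .
\]
Morrey's inequality and \eqref{coer} give $\ell^p\le c\rho^{p-n-\frac ns}\K(B_R)K^{q-1}\ell$. Dividing by $\ell$ we obtain \eqref{hold}.
\end{proof}

For the rest of the section we assume \eqref{G2} and write $d=n-1$. Then \eqref{G2} says that $\frac d{p_s}-1\le\frac{d+\alpha}q$. This inequality is strict when $q=p$. We can therefore fix $\bar q$ such that
\begin{equation}\label{qbar}
\bar q\ge q,\qquad \bar q>p,\qquad \frac d{p_s}-1\le\kappa:=\frac{d+\alpha}{\bar q},
\end{equation}
with $\bar q>q$ if \eqref{G2} is strict. Set
\[
\eps_1=\frac1{p\kappa},\qquad \eps_2=\frac{\bar q}p-1,\qquad \gamma=\min\Big\{\frac1\kappa,\ \bar q-q\Big\}.
\]

For a.e.\ $\rho\in(R/2,R)$, the restriction of $u$ to $\Sigma=\partial B_\rho$ belongs to $W^{1,p_s}(\Sigma)$, its tangential gradient is bounded by $|Du|$, the bound \eqref{coer} holds on $\Sigma$, and
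\begin{equation}\label{gsphere}
|g(x,t)-g(y,t)|\le c\,\K(\Sigma)|x-y|^\alpha t^q\qquad\text{for }x,y\in\Sigma,\ t\ge1 .
\end{equation}
In the class (S), \eqref{gsphere} follows from the upper bound on $f$. In the class (R), it follows from \eqref{growth} and Morrey's inequality on $\Sigma$, first for rational $t$ and then by continuity. We consider only such spheres.

\begin{lemma}\label{l:sphere}
Let $1\le\lambda<\lambda'\le2\lambda$ and suppose that $|\Sigma\cap\{|u|>\lambda\}|\le|\Sigma|/2$. Put $\tau=\frac{\lambda'-\lambda}{2\lambda'}$, $P=\K(\Sigma)$ and $e=\int_{\Sigma\cap\{|u|>\lambda\}}f(x,Du)$. Then for every $\Lambda\ge1$
\[
\int_{\Sigma\cap\{|u|>\lambda'\}}g(x,\Lambda|u|)\le c\,\Lambda^{q+1}\Big(\frac P\tau\Big)^\vartheta\lambda^{-\gamma}\big(e^{1+\eps_1}+e^{1+\eps_2}\big).
\]
\end{lemma}

\begin{proof}
Let $M_{-2}=\lambda$, $M_{-1}=(\lambda+\lambda')/2$ and $M_i=2^i\lambda'$ for $i\ge0$. Let $E_i=\Sigma\cap\{|u|>M_i\}$ and $\rho_i=|E_i|^{1/d}$. For $i\ge-1$ put
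\[
D_i=E_{i-1}\setminus E_i,\qquad e_i=\int_{D_i}f(x,Du),\qquad w_i=\min\Big\{1,\frac{(|u|-M_{i-1})_+}{M_i-M_{i-1}}\Big\}.
\]
Then $\sum e_i\le e$ and $M_i\le2M_{i-1}$. The tangential gradient of $w_i$ vanishes a.e.\ off $D_i$ and is bounded by $|Du|/(\tau M_i)$. The function $w_i$ vanishes on half of $\Sigma$, and $W^{1,p_s}(\Sigma)\subset L^{d/\kappa}(\Sigma)$ by \eqref{qbar}. So \eqref{coer} yields
\begin{equation}\label{rho}
\rho_i^\kappa\le\|w_i\|_{L^{d/\kappa}(\Sigma)}\le\frac{c\,(Pe_i)^{1/p}}{\tau M_i},\qquad i\ge-1 .
\end{equation}

We claim that, for $i\ge0$ and $t=2\Lambda M_i$,
\begin{equation}\label{claim}
\int_{E_i}g(x,t)\le\frac{c\Lambda}\tau\big(\rho_{i-1}e_i+Pt^q\rho_{i-1}^{d+\alpha}\big).
\end{equation}
Let $c_0>0$ be a small constant, to be fixed. If $\alpha=0$, if $\rho_{i-1}=0$, or if $\rho_{i-1}\ge c_0\tau/\Lambda$, then \eqref{claim} follows from $g(x,t)\le ct^q$ and $\alpha\le1$.

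In the remaining case we are in the class (R). Cover $\Sigma$, with bounded overlap, by spherical caps $\Gamma$ of radius comparable to $\rho_{i-1}$ such that $|\Gamma|\ge2|E_{i-1}|$. Then $w_i$ vanishes on half of each cap. The potential estimate \cite[Lemma 7.16]{GT}, read in a chart, gives
\[
1=w_i(x)\le\frac c{\tau M_i}\int_{\Gamma\cap D_i}\frac{|Du(y)|}{|x-y|^{d-1}}\,dy\qquad\text{for a.e. }x\in\Gamma\cap E_i .
\]
The set where $|Du|\le t$ contributes at most $c\Lambda\rho_{i-1}/\tau$, which is at most $\frac12$ if $c_0$ is small. We absorb this part and integrate in $x$, obtaining
\[
|\Gamma\cap E_i|\le\frac{c\rho_{i-1}}{\tau M_i}\int_{\Gamma\cap D_i\cap\{|Du|>t\}}|Du| .
\]
Let $g_\Gamma=\inf_\Gamma g(\cdot,t)$. Where $|Du(y)|>t$, convexity and (R) give $g_\Gamma|Du(y)|\le tf(y,Du(y))$. Together with \eqref{gsphere}, this shows that
\[
\int_{\Gamma\cap E_i}g(x,t)\le\frac{c\Lambda\rho_{i-1}}\tau\int_{\Gamma\cap D_i}f(y,Du)+cP\rho_{i-1}^\alpha t^q|\Gamma\cap E_i| .
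\]
Summing over the caps proves \eqref{claim}.

The integral in the statement is at most $\sum_{i\ge0}\int_{E_i}g(x,2\Lambda M_i)$. By \eqref{rho} and $d+\alpha=\kappa\bar q$,
\[
\sum_{i\ge0}\rho_{i-1}e_i\le c\Big(\frac P\tau\Big)^\vartheta\lambda^{-\frac1\kappa}e^{1+\eps_1},\qquad
\sum_{i\ge0}M_i^q\rho_{i-1}^{d+\alpha}\le c\Big(\frac P\tau\Big)^\vartheta\lambda^{q-\bar q}\sum_{i\ge0}e_{i-1}^{\bar q/p}.
\]
The last sum is at most $e^{1+\eps_2}$, and the lemma follows.
\end{proof}

\begin{proposition}\label{p:bounded}
Under \eqref{G2}, $u$ is bounded in $B_{R/2}$. If \eqref{G2} is strict, then
\[
\osc_{B_{R/2}}u\le c\,\mathcal E^\vartheta,\qquad\text{where }\ \mathcal E=\K(B_R)+\int_{B_R}f(x,Du)\,dx .
\]
\end{proposition}

\begin{proof}
Here $C$ denotes quantities of the form $c\,\mathcal E^\vartheta$. We may assume $(u)_{B_R}=0$, so that $\|u\|_{L^1(B_R)}\le C$. Take $\lambda\ge C$ so large that $\lambda\ge1$ and $|B_R\cap\{|u|>\lambda\}|\le|B_{R/2}|/2$. For $j\ge0$ set
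\[
R_j=\tfrac R2(1+2^{-j}),\qquad\lambda_j=\lambda(2-2^{-j}),\qquad J_j=\int_{B_{R_j}\cap\{|u|>\lambda_j\}}f(x,Du)\,dx .
\]
Let $\lambda_j'<\lambda_j''$ divide $[\lambda_j,\lambda_{j+1}]$ into three equal parts. Poincar\'e's inequality for $(|u|-\lambda_j)_+$ and \eqref{coer} give
\begin{equation}\label{meas}
|B_{R_j}\cap\{|u|>\lambda_j'\}|\le C2^jJ_j^{1/p}/\lambda .
\end{equation}
By Chebyshev's inequality there is a set $G\subset(R_{j+1},R_j)$ with $|G|\ge(R_j-R_{j+1})/2$ such that, for $\rho\in G$ and $\Sigma=\partial B_\rho$,
\begin{gather*}
\K(\Sigma)\le C2^j,\qquad\int_{\Sigma\cap\{|u|>\lambda_j\}}f(x,Du)\le c2^jJ_j,\\
|\Sigma\cap\{|u|>\lambda_j'\}|\le C4^jJ_j^{1/p}/\lambda .
\end{gather*}
Thus Lemma \ref{l:sphere} applies on these spheres, with the levels $\lambda_j'<\lambda_j''$, as long as
\begin{equation}\label{side}
C4^jJ_j^{1/p}\le\lambda .
\end{equation}

We use Lemma \ref{l:cacc0} with
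\[
h(t)=\frac{(t-\lambda_j'')_+^2}t,\qquad\theta(t)=\frac{h(t)}t,\qquad\zeta(x)=\frac{|G\cap(|x|,\infty)|}{|G|},
\]
where the origin is the center of $B_R$. We have $\theta\le1$, and $\theta(t)\ge4^{-j}/c$ for $t>\lambda_{j+1}$. The gradient of $\zeta$ is bounded by $c2^j$ and vanishes a.e.\ off the spheres with radius in $G$. On each of these spheres where $\zeta>0$, the number $\Lambda=\max\{1,(q+1)|D\zeta|/\zeta\}$ is constant, and $\zeta\Lambda\le c2^j$. We apply Lemma \ref{l:sphere}, integrate over $G$ and use $J_j\le\mathcal E$. It follows that \eqref{side} implies
\[
J_{j+1}\le Cb^j\lambda^{-\gamma}J_j^{1+\eps},\qquad\eps=\min\{\eps_1,\eps_2\}.
\]
Here $b$ depends on the data, and we may take $b^{1/\eps}\ge4^p$.

Suppose that
\begin{equation}\label{start}
CJ_0^{1/p}\le\lambda,\qquad C\lambda^{-\gamma}J_0^\eps\le b^{-1/\eps}.
\end{equation}
By induction, \eqref{side} and $J_j\le b^{-j/\eps}J_0$ then hold for all $j$. Letting $j\to\infty$ in \eqref{meas} gives $|u|\le2\lambda$ a.e.\ in $B_{R/2}$. Since $J_0\to0$ as $\lambda\to\infty$, condition \eqref{start} holds for large $\lambda$. If \eqref{G2} is strict, then $\gamma>0$ and we can take $\lambda=c\,\mathcal E^\vartheta$.
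\end{proof}

\section{The a-priori estimate}\label{s:apriori}

In this section we assume in addition that $f_\xi$ is of class $C^1$ in $(x,\xi)$, and that the local minimizer $u$ belongs to $W^{1,\infty}_\loc(\Omega)\cap W^{2,2}_\loc(\Omega)$. The constants do not depend on these qualitative assumptions. We write $v=|Du|$, $\mathcal A=f_{\xi\xi}(x,Du)$ and
\[
\mathcal Q=\sum_{j=1}^n\mathcal A\,Du_{x_j}\cdot Du_{x_j}\ \ge\ a\jb{v}^{p-2}|D^2u|^2 .
\]
The following computation is the one in \cite[Section 3]{CMMP}, with a general weight $\Phi$.

\begin{lemma}\label{l:cacc}
For every nondecreasing Lipschitz function $\Phi\ge0$ and every $\eta\in C_0^\infty(\Omega)$,
\[
\int\eta^2\Phi(v)\mathcal Q\le c\int\eta^2\big(\Phi(v)+v\Phi'(v)\big)\frac{k^2}a\jb{v}^{2q-p}+c\int|D\eta|^2\Phi(v)\jb{v}^q .
\]
\end{lemma}

\begin{proof}
Differentiate the Euler system in $x_j$, test it with $\eta^2\Phi(v)u_{x_j}$, and sum over $j$. Put $\mathcal T=\sum_j\mathcal A\,Du_{x_j}\cdot(u_{x_j}\otimes Dv)$. By \eqref{H} and the Cauchy--Schwarz inequality for $\mathcal A$,
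\begin{align*}
\int\eta^2(\Phi\mathcal Q+\Phi'\mathcal T)\le{}&c\int|\eta||D\eta|\,\Phi\,\big(\mathcal Q^{\frac12}\jb{v}^{\frac q2}+k\jb{v}^q\big)\\
&+c\int\eta^2k\jb{v}^{q-1}\big(\Phi|D^2u|+\Phi'v|Dv|\big).
\end{align*}
If $N=1$, then $\mathcal T=v\,\mathcal ADv\cdot Dv$. In the class (R) we have $\mathcal A=\frac{g_t}vI+(g_{tt}-\frac{g_t}v)\,e\otimes e$ where $v>0$, with $e=Du/v$. Therefore
\[
\mathcal T=v\Big(\frac{g_t}v\big(|Dv|^2-|eDv|^2\big)+g_{tt}|eDv|^2\Big),\qquad|eDv|\le|Dv| .
\]
Both $g_t/v$ and $g_{tt}$ are eigenvalues of $\mathcal A$. So in either class $\mathcal T\ge a\jb{v}^{p-2}v|Dv|^2$. By Young's inequality, the terms containing second derivatives can be absorbed on the left. For the remaining term we use
\[
|\eta||D\eta|k\jb{v}^q\le\eta^2\frac{k^2}a\jb{v}^{2q-p}+L|D\eta|^2\jb{v}^p .\qedhere
\]
\end{proof}

\begin{theorem}\label{t:apriori}
Assume \eqref{G1}, with $r,s$ not both infinite. Let $Q_R\Subset\Omega$, $R\le1$, let $\K=\K(Q_R)$, and suppose that \eqref{hold} holds in $Q_R$ with some $H\ge1$.
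\begin{itemize}
\item[(a)] If \eqref{G1} is strict, then $\|Du\|_{L^\infty(Q_{R/2})}\le c(R)(H\K)^\vartheta$.
\item[(b)] If $\delta>0$ and equality holds in \eqref{G1}, the same estimate holds provided $H^{q-p}\omega(Q_R)\le\eps_0$, where $\eps_0>0$ depends only on the data.
\item[(c)] If $\delta=0$, then $\|Du\|_{L^\infty(Q_{R/2})}\le c(R,\K)(1+\|Du\|_{L^1(Q_R)})$.
\end{itemize}
\end{theorem}

\begin{proof}
Fix $R/2\le R'<R''\le R$ and put $\sigma=R''-R'$ and $M=\|Du\|_{L^\infty(Q_{R''})}$. We shall find $M_0\ge1$, of the same form as the asserted bound, such that
\begin{equation}\label{goal}
M\ge M_0\sigma^{-\vartheta}\quad\Longrightarrow\quad\|Du\|_{L^\infty(Q_{R'})}\le\tfrac34M .
\end{equation}
The theorem then follows from Lemma \ref{l:iter}(a). In particular we may assume $M\ge1$.

\medskip
\textsc{Step 1. The energy on level sets.} Let $U=Du/M$ and $A(t,\rho)=Q_\rho\cap\{|U|>t\}$. Define $\nu$ and $\mu$ by
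\[
\frac1\nu=\frac12+\frac1{2s},\qquad\frac1\mu=\frac12-\frac1r-\frac1{2s}.
\]
Since $\delta\ge0$ and $r>n$, we have $\frac1\mu>\frac12-\frac1n\ge0$.

Let $\frac12\le t<t'\le\frac34$ and $R'\le\rho'<\rho\le R''$. In Lemma \ref{l:cacc} take $\Phi(v)=\min\{1,(v/M-t)_+/(t'-t)\}$ and a cut-off function between $Q_{\rho'}$ and $Q_\rho$. H\"older's inequality and $|A(t,\rho)|\le1$ give
\begin{equation}\label{level}
\int_{A(t',\rho')}\frac{\mathcal Q}{M^p}\le c\Big(\frac{M^{2(q-p)}\|k\|_{L^r}^2\|a^{-1}\|_{L^s}}{t'-t}+\frac{M^{q-p}}{(\rho-\rho')^2}\Big)|A(t,\rho)|^{\frac2\mu},
\end{equation}
with norms taken on $Q_R$. On $A(t',\rho')$ we have $a|DU|^2\le cM^{-p}\mathcal Q$, and so
\begin{equation}\label{DU}
\|DU\|_{L^\nu(A(t',\rho'))}^2\le c\,\|a^{-1}\|_{L^s}\int_{A(t',\rho')}\frac{\mathcal Q}{M^p}.
\end{equation}

\medskip
\textsc{Step 2. The case $\delta>0$.} By the divergence theorem and \eqref{hold}, the mean of $U$ over a cube of side $\ell'$ in $Q_R$ has modulus at most $cH(\ell')^{\beta-1}/M$. This is at most $\frac14$ for all $\ell'\ge\ell$, where
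\[
\ell=(c_1H/M)^{\frac1{1-\beta}}
\]
and $c_1$ depends on the data. We choose $M_0$ so large that $\ell\le R/2$.

Let $(t_i)_{i\in\mathbb Z}$ increase from $\frac12$ to $\frac34$, and let $(\rho_i)_{i\in\mathbb Z}$ decrease from $R''$ to $R'$, with
\[
t_{i+1}-t_i=2^{-|i|}/12,\qquad\rho_i-\rho_{i+1}=2^{-|i|}\sigma/3 .
\]
Put $t_i'=(t_i+t_{i+1})/2$ and $y_i=\ell^{-n}|A(t_i,\rho_i)|$. Apply Lemma \ref{l:inter} on $Q_{\rho_{i+1}}$ with the levels $t_i'<t_{i+1}$. Then apply \eqref{DU} and \eqref{level} with the levels $t_i<t_i'$ and the sides $\rho_{i+1}<\rho_i$. Since $1-\frac n\nu+\frac n\mu=\delta$, we obtain
\begin{equation}\label{rec}
y_{i+1}^{1/\gamma}\le c(\gamma)\,4^{|i|}\,\eps\,y_i^{1/\mu}\qquad(i\in\mathbb Z)
\end{equation}
for every finite $\gamma\ge\nu$ with $\frac1\gamma\ge\frac1\nu-\frac1n$, where
\[
\eps=\ell^\delta\Big(\omega(Q_R)M^{q-p}+\K^{\frac12}\sigma^{-1}M^{\frac{q-p}2}\Big).
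\]

Now $\frac1\nu-\frac1\mu=\frac1r+\frac1s$ lies strictly between $0$ and $\frac1n$. So \eqref{rec} is available both with $\gamma=\nu<\mu$ and with some $\gamma>\mu$. We use the first choice for negative indices. With $\kappa=\nu/\mu<1$ it gives
\[
y_0\le y_{-J}^{\kappa^J}\prod_{j=1}^J(c4^j\eps)^{\nu\kappa^{j-1}}\qquad\text{for all }J\ge1 .
\]
Since $y_{-J}\le\ell^{-n}$, we may let $J\to\infty$, as in \cite[Chapter I, Lemma 4.3]{DB}, and find
\[
y_0\le c\,\eps^{\nu/(1-\kappa)}.
\]
For $i\ge0$ we use the second choice and Lemma \ref{l:iter}(b). Thus there is $\eps_*\in(0,1)$, depending only on the data, such that $\eps\le\eps_*$ implies $y_i\to0$ as $i\to+\infty$. In that case $|U|\le\frac34$ a.e.\ in $Q_{R'}$.

It remains to make $\eps$ small. Let $\delta'=\delta/(1-\beta)$, so that $q-p\le\delta'$ by \eqref{G1}. Then
\[
\eps\le cH^{\delta'}\omega(Q_R)M^{q-p-\delta'}+cH^{\delta'}\K^{\frac12}\sigma^{-1}M^{-\delta'/2}.
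\]
The second term is at most $\eps_*/2$ when $M\ge c(H\K)^\vartheta\sigma^{-2/\delta'}$. In case (a) the same is true of the first term, after enlarging $c$ and $\vartheta$. In case (b) the first term equals $cH^{q-p}\omega(Q_R)$, which is at most $\eps_*/2$ if $\eps_0$ is small. This proves \eqref{goal}.

\medskip
\textsc{Step 3. The case $\delta=0$.} Now $q=p$, both $r$ and $s$ are finite, and $1-\frac nr=\frac ns$. In this step $C$ depends on the data, $R$ and $\K$. For $t\in[\frac12,\frac34]$ define on $Q_{R''}$
\[
Z_t(x)=M^{1-p}\min_{|\xi|\le tM}|f_\xi(x,Du(x))-f_\xi(x,\xi)| .
\]
Then $0\le Z_t\le c$, and $Z_t=0$ where $|U|\le t$. By \eqref{H}, $\sum_j|\mathcal A\,Du_{x_j}|^2\le cM^{p-2}\mathcal Q$. Hence $Z_t$ is the infimum of countably many $W^{1,2}$ functions whose gradients have the common bound $c(M^{-p}\mathcal Q+k^2)^{1/2}$. So $Z_t\in W^{1,2}$ and
\begin{equation}\label{DZ}
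|DZ_t|^2\le c\,(M^{-p}\mathcal Q+k^2)\,\mathbf 1_{\{|U|>t\}} .
\end{equation}
Unlike \eqref{DU}, this bound involves no loss of summability.

We claim that, for $\Delta\in(0,1)$,
\begin{equation}\label{Zlow}
Z_t\ge\exp(-C\Delta^{-s})\qquad\text{a.e. in }A(t+\Delta,R'').
\end{equation}
Fix $x_0\in Q_R$ and matrices with $(t+\Delta)M\le|\xi_0|\le M$ and $|\xi|\le tM$. Let $\psi(x)=M^{1-p}|f_\xi(x,\xi_0)-f_\xi(x,\xi)|$. By ellipticity and \eqref{morrey},
\[
c^{-1}\Delta\,a(x)\le\psi(x)\le\psi(x_0)+C|x-x_0|^{n/s}\qquad\text{for a.e. }x\in Q_R .
\]
Consequently
\[
\log\Big(1+\frac{(R/2)^n}{\psi(x_0)^s}\Big)\le c\int_{Q_R}\frac{dx}{\psi(x_0)^s+|x-x_0|^n}\le C\Delta^{-s}\int_{Q_R}a^{-s}\,dx\le C\Delta^{-s}.
\]
Taking $\xi_0=Du(x_0)$ gives \eqref{Zlow}.

Let $\Delta_i=(i+1)^{-2}/16$ for $i\ge0$. Starting from $t_0=\frac12$ and $\rho_0=R''$, put $t_{i+1}=t_i+2\Delta_i$ and $\rho_{i+1}=\rho_i-2\sigma\Delta_i$. Then $t_i<\frac34$ and $\rho_i>R'$. Let $Y_i=|A(t_i,\rho_i)|$, and fix a finite $\gamma>\mu$ with $\frac1\gamma\ge\frac12-\frac1n$. Apply Sobolev's inequality to $\eta Z_{t_i+\Delta_i}$, where $\eta$ is a cut-off function between $Q_{\rho_{i+1}}$ and $Q_{\rho_i-\sigma\Delta_i}$. By \eqref{DZ}, \eqref{Zlow} and \eqref{level},
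\[
\exp(-C\Delta_i^{-s})\,Y_{i+1}^{1/\gamma}\le\frac C{\sigma\Delta_i}\,Y_i^{1/\mu}.
\]
With $\kappa=\gamma/\mu>1$, this gives $Y_{i+1}\le\sigma^{-\gamma}\exp(C(i+1)^{2s})Y_i^\kappa$. The series $\sum_i(i+1)^{2s}\kappa^{-i}$ converges, so
\[
Y_i^{\kappa^{-i}}\le C\sigma^{-\frac\gamma{\kappa-1}}Y_0\le C\sigma^{-\frac\gamma{\kappa-1}}\,\frac{\|Du\|_{L^1(Q_R)}}M .
\]
If the right hand side is at most $\frac12$, then $Y_i\to0$. This proves \eqref{goal} in case (c).
\end{proof}

\section{An auxiliary functional: convergence of the energies}\label{s:aux}

Let $\phi_\eps$ be a standard mollifier supported in $B_\eps(0)$. We regularize both the map and the integrand:
\[
u_\eps=u*\phi_\eps,\qquad f^\eps(x,\xi)=\int\phi_\eps(x-z)f(z,\xi)\,dz .
\]
The next lemma adapts the mollification arguments of \cite{ELM,BCM} to degenerate integrands.

\begin{lemma}\label{l:approx}
Assume \eqref{G1}, with $r,s$ not both infinite. Let $B_{2R}\Subset\Omega$, and let $u\in W^{1,1}(B_{2R})$ have finite energy and satisfy \eqref{hold} in $B_{2R}$, with $H\ge1$. Then
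\[
\limsup_{\eps\to0}\int_{B_R}f^\eps(x,Du_\eps)\,dx\le\int_{B_R}f(x,Du)\,dx .
\]
\end{lemma}

\begin{proof}
Fix $x\in B_R$ and $\eps<\min\{1,R\}$. Put $B=B_\eps(x)$, $\xi=Du_\eps(x)$, $T=(|Du|)_B$ and $E=f(\cdot,Du)$. Then $|\xi|\le cT$, and $\jb{\xi}\le cH\eps^{\beta-1}$ by \eqref{hold}. By convexity,
\[
f(z,\xi)\le E(z)-f_\xi(z,\xi)\cdot(Du(z)-\xi).
\]
We integrate against $\phi_\eps(x-z)\,dz$. Since $Du-\xi$ has zero mean for this measure, we may replace $f_\xi(z,\xi)$ by $f_\xi(z,\xi)-f_\xi(x,\xi)$. So \eqref{morrey} gives
\begin{align*}
f^\eps(x,\xi)-E*\phi_\eps(x)&\le c\|k\|_{L^r(B)}\eps^{1-\frac nr}\jb{\xi}^{q-1}T\\
&\le c\|k\|_{L^r(B)}\eps^{1-\frac nr}(H\eps^{\beta-1})^{q-p}(1+T^p).
\end{align*}
By \eqref{coer} and $a\le L$, we have $1+T^p\le c\,\eps^{-n/s}\|a^{-1}\|_{L^s(B)}(1+E)_B$. The total power of $\eps$ is $\delta-(1-\beta)(q-p)\ge0$. Therefore
\[
f^\eps(x,Du_\eps(x))\le E*\phi_\eps(x)+cH^{q-p}\,\omega(B_\eps(x))\,(1+E)_{B_\eps(x)} .
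\]
We integrate over $B_R$ and recall that $\omega(B_\eps(x))\to0$ uniformly.
\end{proof}

In the setting of the lemma, choose $\mu_\eps\in(0,1]$ with $\mu_\eps\int_{B_R}\jb{Du_\eps}^q\,dx\to0$, and let
\[
f_\eps(x,\xi)=f^\eps(x,\xi)+\mu_\eps(\jb{\xi}^q-1).
\]
This integrand belongs to the same class, (R) or (S), as $f$, and $D_\xi f_\eps$ is of class $C^1$. It satisfies \eqref{H} in $B_R$ with $a_\eps=a*\phi_\eps$, $k_\eps=k*\phi_\eps$ and $L+c(q)$ in place of $a$, $k$ and $L$. By Jensen's inequality $a_\eps^{-1}\le a^{-1}*\phi_\eps$. So the quantities $\K(A)$ and $\omega(A)$ for $f_\eps$ are bounded by those for $f$ on the $\eps$-neighborhood of $A$.

Let $v_\eps$ be the unique solution of
\begin{equation}\label{aux}
\min\Big\{\int_{B_R}f_\eps(x,Dv)\,dx:\ v\in u_\eps+W^{1,q}_0(B_R;\R^N)\Big\}.
\end{equation}
For fixed $\eps$, the integrand $f_\eps$ also satisfies \eqref{H} with $p$ replaced by $q$ and with $a,k$ replaced by positive constants. Under these standard growth conditions, and (R) or (S), minimizers belong to $W^{1,\infty}_\loc\cap W^{2,2}_\loc$. See \cite[Chapter 8]{G} and \cite{M91} for $N=1$, and \cite{EMM} and \cite[Section 4]{CMMP} for radial integrands. Hence Section \ref{s:apriori} applies to $v_\eps$.

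In both classes, composing with the nearest point projection onto a closed ball of $\R^N$ does not increase the energy. From this, uniqueness and Lemma \ref{l:approx} we obtain
\begin{equation}\label{veps}
\|v_\eps\|_{L^\infty(B_R)}\le\|u\|_{L^\infty(B_{2R})},\qquad
\limsup_{\eps\to0}\int_{B_R}f_\eps(x,Dv_\eps)\le\int_{B_R}f(x,Du).
\end{equation}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Part (i) is Proposition \ref{p:bounded}. For (ii), let $B_{8R}\Subset\Omega$ and normalize $(u)_{B_{4R}}=0$. By Proposition \ref{p:holder}, $u$ satisfies \eqref{hold} in $B_{2R}$. So we can consider the solutions $v_\eps$ of \eqref{aux}.

\medskip
\textsc{Uniform bounds.} By \eqref{veps} and \eqref{coer}, the family $(v_\eps)$ is bounded in $L^\infty(B_R)$ and in $W^{1,p_s}(B_R)$ for small $\eps$. By Proposition \ref{p:holder}, each $v_\eps$ satisfies \eqref{hold} in $B_{R/4}$, with $H$ independent of $\eps$.

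Cover $B_{R/8}$ by finitely many cubes $Q_{\rho/2}$ such that $Q_\rho\Subset B_{R/4}$ and $\rho\le1$. In case (b) of Theorem \ref{t:apriori}, choose $\rho$ so small that the smallness condition holds for $f_\eps$ on all these cubes whenever $\eps\le\rho$. This is possible because $H$ does not depend on $\rho$. Theorem \ref{t:apriori}, followed by Lemma \ref{l:cacc} with $\Phi=1$, gives
\begin{equation}\label{unif}
\|Dv_\eps\|_{L^\infty(B_{R/8})}+\int_{B_{R/16}}a_\eps|D^2v_\eps|^2\,dx\le C_*,
\end{equation}
with $C_*$ independent of $\eps$. By H\"older's inequality, $D^2v_\eps$ is bounded in $L^{\frac{2s}{s+1}}(B_{R/16})$.

\medskip
\textsc{The limit.} Along a sequence, $v_\eps\rightharpoonup v$ in $W^{1,p_s}(B_R)$, where $v\in u+W_0^{1,p_s}(B_R)$. Let $A_T=B_R\cap\{|Dv|\le T\}$. By convexity and $f^\eps\ge0$,
\[
\int_{B_R}f_\eps(x,Dv_\eps)\ge\int_{A_T}\Big(f^\eps(x,Dv)+f^\eps_\xi(x,Dv)\cdot(Dv_\eps-Dv)\Big).
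\]
The functions $f^\eps,f^\eps_\xi$ converge to $f,f_\xi$ uniformly on $\overline{B_R}\times\{|\xi|\le T\}$. We let $\eps\to0$ and then $T\to\infty$. By \eqref{veps},
\[
\int_{B_R}f(x,Dv)\,dx\le\int_{B_R}f(x,Du)\,dx .
\]
Since $u$ is a local minimizer and $f(x,\cdot)$ is strictly convex for a.e.\ $x$, we get $v=u$.

Hence $u\in W^{1,\infty}(B_{R/8})\cap W^{2,\frac{2s}{s+1}}(B_{R/16})$. As $\sqrt{a_\eps}\to\sqrt a$ boundedly a.e., the weak $L^2$ limit of $\sqrt{a_\eps}\,D^2v_\eps$ is $\sqrt a\,D^2u$. So \eqref{unif} holds for $u$ and $a$. The factor $\jb{Du}^{p-2}$ is bounded by $\jb{C_*}^{p-2}$, and (ii) follows.

\medskip
\textsc{The estimate.} Suppose that both conditions are strict. Then Proposition \ref{p:bounded} bounds $\|u\|_{L^\infty(B_{4R})}$ by $c(R)\mathcal E^\vartheta$, where $\mathcal E$ is computed on $B_{8R}$. Only case (a) of Theorem \ref{t:apriori} is needed, and $\rho$ depends only on $n$ and $R$. So $H$ and $C_*$ have bounds of the same form. A covering argument gives \eqref{est}.
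\end{proof}

\section{Proof of Theorem \ref{t:sharp}}\label{s:sharp}

It suffices to take $N=1$. Indeed, if $u$ is a scalar local minimizer for a radial integrand, then $(u,0,\dots,0)$ is a local minimizer for every $N$. In this section constants may depend on all the parameters of the construction, and $\approx$ denotes two-sided bounds. We write $x=(x',x_n)$. Both examples use the same building block.

\begin{lemma}\label{l:block}
Let $\varrho(x)=|x|$ or $\varrho(x)=|x'|$. Let $b>0$, $0\le\sigma<b(p-1)$ and $m=p-\sigma/b\in(1,p]$. Let $V,w$ be smooth on $\Omega\cap\{\varrho>0\}$, with
\[
V\ge2,\qquad V\approx\varrho^{-b},\qquad w\approx1,\qquad |DV|/V+|Dw|\le c/\varrho .
\]
Let $\chi$ be smooth and nondecreasing, with $\chi(t)=0$ for $t\le\frac12$ and $\chi(t)=t^{p-1}$ for $t\ge1$. Define $f_0(x,\xi)=g(x,|\xi|)$ by
\[
g(x,0)=0,\qquad g_t(x,t)=t\jb{t}^{m-2}+w(x)V(x)^{m-1}\chi\big(t/V(x)\big).
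\]
Then $f_0$ extends smoothly to $\Omega\times\R^n$ and satisfies \eqref{H} with
\[
a=\varrho^\sigma/c,\qquad k=c\,\varrho^{\,b(q-p)+\sigma-1}.
\]
Moreover $f_0\ge(\jb{\xi}^m-1)/m$, and $f_0\le c(\Lambda)V^m$ when $|\xi|\le\Lambda V$.
\end{lemma}

\begin{proof}
For bounded $t$, the second term of $g_t$ vanishes near $\{\varrho=0\}$. This gives smoothness. The eigenvalues of the Hessian are $g_{tt}$ and $g_t/t$. The first term contributes to each an amount comparable to $\jb{t}^{m-2}$, which is at least $V^{m-p}\jb{t}^{p-2}/c$ when $t\le V$. The second term contributes an amount between $0$ and $cV^{m-p}t^{p-2}$, which is comparable to $V^{m-p}\jb{t}^{p-2}$ when $t\ge V$. Since $V^{m-p}\approx\varrho^\sigma$ and $V^{m-p}\le1$, the first line of \eqref{H} follows. Next,
\[
|D_xg_t|\le c\varrho^{-1}V^{m-p}t^{p-1}\mathbf 1_{\{t\ge V/2\}}\le c\varrho^{-1}V^{m-q}t^{q-1},
\]
which gives the second line. The last assertions follow by integration.
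\end{proof}

The unbounded minimizer blows up along a line, like the examples in \cite{Gia,M91,BS2}. We obtain it by a comparison of energies.

\begin{proof}[Proof of Theorem \ref{t:sharp}{\rm(i)}]
Let $d=n-1$. Since \eqref{G2} fails, we can choose $\sigma,\alpha',\kappa$ with
\begin{equation}\label{choice}
\frac{d+\alpha'}q<\kappa<\frac{d+\sigma-p}p .
\end{equation}
Here $0\le\sigma<d/s$, or $\sigma=0$ if $s=\infty$; and $\alpha'>\alpha$ in the class (R), while $\alpha'=0$ in the class (S).

Let $\Omega=\{|x'|<\frac12\}\times(-1,1)$. Take $f_0$ from Lemma \ref{l:block} with $\varrho=|x'|$, $b=1+\kappa$, $V=|x'|^{-b}$ and $w=1$. This is allowed, as $\sigma<1<b(p-1)$. Then $a^{-1}\in L^s(\Omega)$. The function $k$ is bounded, because \eqref{choice} gives $\kappa(q-p)+\sigma>p$.

Put $\rho_j=8^{-j}$ and $M_j=\rho_j^{-\kappa}$ for $j\ge1$. Fix $\psi\in C_0^\infty(\frac12,2)$ with $\psi\ge0$ and $\psi=1$ on $[1,\frac32]$. In the class (R) let
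\[
f=f_0+B(x')(\jb{\xi}^q-1),\qquad B(x')=\sum_{j\ge1}\rho_j^{\alpha'}\psi(|x'|/\rho_j).
\]
The coefficient $B$ is bounded, and $|DB|\le c|x'|^{\alpha'-1}\in L^r(\Omega)$ because $\alpha'>1-d/r$. In the class (S) let
\[
f=f_0+(1+\xi_n^2)^{q/2}-1 .
\]
In both cases \eqref{H} and \eqref{rs} hold.

Let $u_0$ be the continuous function of $|x'|>0$ that equals $M_j$ on $[\rho_j/2,2\rho_j]$, equals $M_1$ for $|x'|\ge2\rho_1$, and is affine on the remaining intervals. Then $|u_0|+|Du_0|\le cV$, and the term added to $f_0$ vanishes along $u_0$. The function $V^m=|x'|^{\sigma-p-\kappa p}$ is integrable by \eqref{choice}. Hence $u_0\in W^{1,m}(\Omega)$ and $F(u_0)<\infty$. By the direct method, $F$ has a minimizer $u$ in $u_0+W_0^{1,m}(\Omega)$. It is a local minimizer, since finite energy forces the gradient to lie in $L^m$.

Let $T_j=\{\rho_j<|x'|<\frac32\rho_j\}\times(-1,1)$. On a.e.\ vertical segment of $T_j$, the function $u-M_j$ vanishes at the endpoints. Also $f\ge\rho_j^{\alpha'}|\xi_n|^q$ on $T_j$. Therefore
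\[
\frac1{|T_j|}\int_{T_j}\Big|\frac u{M_j}-1\Big|^q\,dx\le\frac c{\rho_j^dM_j^q}\int_{T_j}|u_{x_n}|^q\,dx\le c\,\rho_j^{\kappa q-d-\alpha'}F(u_0).
\]
The right hand side tends to $0$ by \eqref{choice}. Since $M_j\to\infty$, the function $u$ is essentially unbounded near every point of the axis $\{x'=0\}$.
\end{proof}

The second example is an explicit homogeneous function, to which we fit the integrand.

\begin{proof}[Proof of Theorem \ref{t:sharp}{\rm(ii)}]
We have $(1-\beta)(q-p)>\delta$ and
\[
(1-\beta)(p-1)=\min\Big\{p-1,\ n-1+\frac ns\Big\}>\frac ns .
\]
Choose $b<1-\beta$ close to $1-\beta$. Then choose $\sigma\in[0,n/s)$ close to $n/s$, or $\sigma=0$ if $s=\infty$. In this way
\begin{equation}\label{choice2}
0<b<1,\qquad\sigma<b(p-1)<n-1+\sigma,\qquad b(q-p)+\sigma>1-\frac nr .
\end{equation}
With $m=p-\sigma/b$ we get $0<b(m-1)<n-1$. Set
\[
\lambda=(1-b)\big(n-1-b(m-1)\big)\in(0,n-1),\qquad K=\frac{n-1}\lambda-1>0 .
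\]
For $z=x_n/|x|$ define
\begin{gather*}
U(z)=\frac z{(1+Kz^2)^{1/2}},\qquad\Psi(z)=(1+Kz^2)^{3/2}e^{\lambda Kz^2/2},\\
u(x)=|x|^{1-b}U(z),\qquad\phi(x)=|x|^{-b(m-2)}\Psi(z).
\end{gather*}
In polar coordinates, for $x\ne0$,
\[
\operatorname{div}(\phi Du)=|x|^{-b(m-1)-1}\Big((1-z^2)(\Psi U')'-(n-1)z\Psi U'+\lambda\Psi U\Big).
\]
We have $\Psi U'=e^{\lambda Kz^2/2}$ and $\Psi U=z(1+Kz^2)e^{\lambda Kz^2/2}$. So the bracket equals $ze^{\lambda Kz^2/2}\big(\lambda(1+K)-(n-1)\big)=0$. The field $\phi Du$ is homogeneous of degree $-b(m-1)>1-n$. Hence it is divergence free in $\R^n$ in the sense of distributions.

The function
\[
V=|Du|=|x|^{-b}\big((1-b)^2U^2+(1-z^2)(U')^2\big)^{1/2}
\]
is smooth and positive away from the origin. Let $\Omega$ be a ball centered at $0$ on which $V\ge2$. The function $\phi V^{2-m}$ is smooth and positive away from $0$, and homogeneous of degree zero. So, for a large constant $A$, the function
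\[
w=A\phi V^{2-m}-(\jb{V}/V)^{m-2}
\]
satisfies the assumptions of Lemma \ref{l:block} with $\varrho=|x|$. Let $f=f_0$ be the corresponding integrand. It belongs to both classes, and \eqref{rs} holds by \eqref{choice2} and the choice of $\sigma$. By the definition of $w$ we have $g_t(x,V)=A\phi V$, that is,
\[
f_\xi(x,Du)=A\phi Du .
\]

Since $bm<n-1+b<n$, we have $V\in L^m(\Omega)$. Thus $F(u)<\infty$, and $f_\xi(x,Du)$ is a divergence free field in $L^{m/(m-1)}(\Omega)$. Let $\varphi\in W^{1,1}(\Omega)$ have compact support, with $F(u+\varphi)<\infty$. Then $D\varphi\in L^m(\Omega)$, and by convexity
\[
F(u+\varphi)-F(u)\ge\int_\Omega f_\xi(x,Du)\cdot D\varphi\,dx=0 .
\]
So $u$ is a bounded local minimizer, and $|Du|\approx|x|^{-b}$ is unbounded near the origin.
\end{proof}

\end{document}
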